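\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\I}{{\rm i}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\LT}{{\mathbb L}^{\rm dTac}}
\newcommand{\AR}{{\mathcal A}}
\newcommand{\CR}{{\mathcal C}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}[1]{\frac{d#1}{2\pi\I}}
\newcommand{\step}[1]{\medskip\noindent\underline{\em #1}\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
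\DeclareMathOperator{\Ai}{Ai}

\title{The Cusp-Airy Limit of the Discrete Tacnode Kernel\\ for Strips of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Lozenge tilings of a large hexagon with two opposite cuts lead to the discrete tacnode kernel. It depends on the number $r$ of filaments crossing the strip between the cuts, on the width $\rho$ of that strip, and on a real parameter $\beta$. Adler and van Moerbeke recently studied its edge as $r\to\infty$ for $\rho=\beta=0$, and conjectured a limit for fixed $\rho>0$. We show that for all $\rho$ and $\beta$, and for all pairs of levels, the limit is the cusp-Airy kernel of Duse, Johansson and Metcalfe. This proves the conjecture. It also corrects their theorem for $\rho=0$: no sector of levels is oscillatory, and the ``transversal'' cusp-Airy kernel becomes the cusp-Airy kernel once a missing cubic term is restored. More generally, $\rho$ may grow with $r$ at any rate. We find an explicit critical curve $\beta=\beta_c(r,\rho)$ on which the limit is the cusp-Airy kernel, and a window around it in which the limit is a one-parameter deformation of that kernel.
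\end{abstract}

\tableofcontents

\section{General introduction}

A random lozenge tiling of a large polygon has frozen and liquid regions, separated by an arctic curve. The local statistics along this curve come from random matrix theory. One sees the Airy process at a generic point, the GUE-minor process at a turning point \cite{JN,OR}, and the Pearcey process at a generic cusp \cite{HYZ}. A cusp may also be a turning point, so that two different frozen phases meet in it. Okounkov and Reshetikhin \cite{OR} pointed out this case. Duse, Johansson and Metcalfe \cite{DJM} analyzed it and obtained the {\em cusp-Airy kernel}.

Two nonconvexities facing each other produce another universal object, the {\em discrete tacnode kernel} $\LT_{r,\rho,\beta}$ of Adler, Johansson and van Moerbeke \cite{AJvM1,AJvM2}. It also governs domino tilings of skew-Aztec rectangles \cite{AJvM3}. For $\rho=r$ its distributions are those met in overlapping Aztec diamonds; see \cite{ACJvM,AvM18}. Both kernels describe doubly interlacing points on a family of parallel lines, and one expects to find the cusp-Airy kernel at the edge of $\LT_{r,\rho,\beta}$ when $r\to\infty$.

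\medskip
{\bf Motivation and open questions:} This limit is the subject of Adler and van Moerbeke \cite{AvM}, which is our starting point. Their Theorem 2.2 concerns $\rho=\beta=0$. It asserts that the kernel oscillates in the sector of levels $\tau_2<0<\tau_1$, and that elsewhere it tends to a new kernel, called transversal cusp-Airy. They note that this conflicts with a conjecture in \cite{ADPZ}. For fixed $\rho>0$ and $\beta=0$, their Conjecture 2.4 predicts the limit in the sector $\tau_1\le0$, $\tau_2\ge\rho$.

We determine the limit in every sector, for every fixed $\rho$ and $\beta$, and also in a critical window of $\beta$ for every rate of growth of $\rho$. Conjecture 2.4 of \cite{AvM} follows. For $\rho=\beta=0$ our answer is the cusp-Airy kernel itself, so it disagrees in part with Theorem 2.2 of \cite{AvM}. Section \ref{s:epi} locates the discrepancy and gives an independent check.

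The proof has three ingredients. We first write $\LT$ in terms of two consecutive orthogonal polynomials for a complex weight. A Gaussian transform then turns these into polynomials with real zeros, on which steepest descent can be done uniformly in $\rho$. Finally, a Wronskian identity fixes the normalization, so that no norming constant has to be computed.

Several ideas are borrowed. The use of the formulas of \cite{BDS}, and the splitting of the kernel into (anti)derivatives and residues, are in \cite{AvM}. The Gaussian transform is a form of a known duality for reciprocals of characteristic polynomials \cite[\S2.3]{For}; Gaussian integrals over a half-line also appear in \cite[\S11]{AvM}. Section \ref{s:zeros} adapts standard arguments for weighted polynomials \cite{ST}.

Two questions are not treated here. As in \cite{AvM}, the polygon tends to infinity before $r$ does, so the joint limit remains open. We also say nothing about parameters outside the critical window.

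\section{The tiling model and the deformed cusp-Airy kernel}\label{s:main}

{\em The model and main results.} Take a hexagon with triangular cuts in two opposite sides. Two parallel edges of the cuts, once extended, bound a strip of width $\rho$. Label the lattice lines parallel to the strip by $\tau\in\BZ$, the strip being $0\le\tau\le\rho$. The centers of the lozenges of one type form an interlacing pattern on these lines. There are $r$ points on each line of the strip, and one more at each step away from it. In the scaling of \cite{AJvM1,AJvM2} the position along a line becomes a real variable $\theta$, and the correlation kernel tends to $\LT_{r,\rho,\beta}(\tau_1,\theta_1;\tau_2,\theta_2)$. Its formula is recalled in Section \ref{s:back}.

We need three definitions.

\medskip\noindent
{\em (i) The limit kernel.} Put $\AR_w(u)=u^3/3+wu^2$ for $w\in\BR$, and $\BH^j(x)=\frac{x^{j-1}}{(j-1)!}{\bf 1}_{x\ge0}{\bf 1}_{j\ge1}$. Let $\Gin$ and $\Gout$ be counterclockwise circles about $0$, the first inside the second. Let $\CR_L$ run from $e^{-2\pi\I/3}\infty$ to $e^{2\pi\I/3}\infty$ to the left of both circles, and $\CR_R$ from $e^{-\pi\I/3}\infty$ to $e^{\pi\I/3}\infty$ to their right. Define
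\begin{equation}\label{Kw}
\BK_w(\tau_1,\xi_1;\tau_2,\xi_2)=-\BH^{\tau_1-\tau_2}(\xi_1-\xi_2)
+\int_{\CR_L+\Gout}\dd{u}\int_{\CR_R-\Gin}\dd{u'}\,
\frac{1}{u'-u}\,\frac{u'^{\,\tau_2}e^{\AR_w(u')-\xi_2u'}}{u^{\tau_1}e^{\AR_w(u)-\xi_1u}} .
\end{equation}
For $w=0$ this is the cusp-Airy kernel of \cite{DJM}, with its two arguments transposed. On the levels $\tau\ge0$, a shift of $u,u'$ by $w$ turns $\BK_w$ into a kernel of the type known from spiked random matrices \cite{BBP,BP} and their minors \cite{BW,LS}.

\medskip\noindent
{\em (ii) A change of parameters.} Given $r\ge1$, $\rho\ge0$ and $b:=\beta/2$, define $X>0$, $Y\ge0$, $Z>0$ by
\begin{equation}\label{XYZ}
r=X(Y+Z),\qquad \rho=Y(X+Z),\qquad b=X+Y-Z .
\end{equation}
Equivalently, $X+Y=Z+b$ and $X-Y=(r-\rho)/Z$, where $Z>\max(0,-b)$ solves
\[
(Z+b)(3Z+b)=2(r+\rho)+(r-\rho)^2/Z^2 .
\]
The left side increases and the right side does not. So there is exactly one solution, except when $\rho=r$ and $b\ge2\sqrt r$, a case we exclude.

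\medskip\noindent
{\em (iii) The scaling.} Put $M=X+Z$, $\kappa=XY/M^2$, and
\begin{equation}\label{scal}
D=1-\frac XZ-2\kappa,\qquad \om=X+\kappa M,\qquad
\sg^3=\frac{(1-\kappa)^2}{X/Z^2+2\kappa/M},\qquad w_r=\frac{\sg^2D}{2(1-\kappa)} .
\end{equation}
The {\em critical curve} is $D=0$, and the {\em critical window} is $D=O(r^{-1/3})$. In the window, $\sg$ is of order $r^{1/6}$ and $w_r$ is bounded; see \eqref{sizes}.

\begin{theorem}\label{main}
Let $r\to\infty$. Let $\rho\in\BZ_{\ge0}$ and $\beta\in\BR$ depend on $r$ in any way such that $D=O(r^{-1/3})$ and $w_r\to w$. Then for all $\tau_1,\tau_2\in\BZ$ we have, at the upper and the lower edge respectively,
\begin{align}
\lim\ \frac{(-\sg)^{\tau_1-\tau_2}}{\sg}\,
\LT_{r,\rho,\beta}\Big(\rho+\tau_1,\,2\om+\frac{\xi_1}\sg;\ \rho+\tau_2,\,2\om+\frac{\xi_2}\sg\Big)
&=\BK_w(\tau_1,\xi_1;\tau_2,\xi_2),\label{upper}\\
\lim\ \frac{\sg^{\tau_1-\tau_2}}{\sg}\,
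\LT_{r,\rho,\beta}\Big(\tau_1,\,\beta-2\om-\frac{\xi_1}\sg;\ \tau_2,\,\beta-2\om-\frac{\xi_2}\sg\Big)
&=\BK_{-w}(\tau_1,\xi_1;\tau_2,\xi_2).\label{lower}
\end{align}
The convergence is uniform for bounded $\xi_1,\xi_2$.
\end{theorem}

When $\tau_1=\tau_2+1$, the kernels jump at $\xi_1=\xi_2$. Their value there is a convention, and such points are omitted throughout. The factors $(\mp\sg)^{\tau_1-\tau_2}$ cancel in determinants, so all correlation functions converge.

\begin{corollary}\label{cor1}
Suppose $\rho/r^{2/3}\to\hat\rho\in[0,\infty)$ and $\beta/r^{1/6}\to\hat\beta\in\BR$. Then \eqref{upper} and \eqref{lower} hold with $w=\hat\rho/8-\hat\beta/4$, with $\sg$ replaced by $r^{1/6}$, and with $2\om$ replaced by
\begin{equation}\label{center}
2\sqrt r+\frac\beta2-\frac{\rho}{2\sqrt r}+\frac{\beta^2}{16\sqrt r}-\frac{\rho\beta}{8r}.
\end{equation}
In particular, for fixed $\rho$ and $\beta$, and all $\tau_1,\tau_2\in\BZ$,
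\[
\lim_{r\to\infty}\frac{(-r^{1/6})^{\tau_1-\tau_2}}{r^{1/6}}\,
\LT_{r,\rho,\beta}(\tau_1,\theta_1;\tau_2,\theta_2)\Big|_{\theta_i=2\sqrt r+\frac\beta2+\xi_ir^{-1/6}}
=\BK_0(\tau_1-\rho,\xi_1;\tau_2-\rho,\xi_2).
\]
\end{corollary}

\begin{corollary}\label{cor2}
For each $r\ge1$ and $\rho\ge0$ there is exactly one $\beta=\beta_c(r,\rho)$ with $D=0$, namely
\[
\beta_c=\frac{(1-\lambda)(1+\lambda^2)}{\lambda}\sqrt{\frac{2r}{1+3\lambda-\lambda^2-\lambda^3}},
\quad\text{where}\quad
\frac\rho r=\frac{(1-\lambda)(1+\lambda)^3}{\lambda(1+3\lambda-\lambda^2-\lambda^3)},\quad 0<\lambda\le1 .
\]
For every sequence $\rho(r)$, and $\beta=\beta_c(r,\rho)$, both edges converge to the cusp-Airy kernel.
\end{corollary}

\noindent\underline{\it Remark:} For $w\ne0$ the kernel $\BK_w$ does not define the cusp-Airy process (Section \ref{s:epi}). So for $\beta=0$ the cusp-Airy limit holds as long as $\rho=o(r^{2/3})$, and it fails for $\rho\sim\hat\rho\,r^{2/3}$ with $\hat\rho>0$.

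\section{Some background on the discrete tacnode kernel}\label{s:back}

Let $\Gamma_0$ be a small counterclockwise circle about $0$. Let $L_+$ and $L_-$ be upward vertical lines to its right and to its left. Put
\[
W(\zeta)=\zeta^{-\rho}e^{2\zeta^2+\beta\zeta},\qquad \langle f\rangle=\int_{L_+}f(\zeta)W(\zeta)\dd\zeta,\qquad
T_k[f]=\int_{L_+^k}\prod_{i<j}(\zeta_i-\zeta_j)^2\prod_{i=1}^kf(\zeta_i)W(\zeta_i)\dd{\zeta_i},
\]
and
\[
\Theta_r=T_r[1],\qquad \Theta_r(v,z)=T_r\Big[\frac{z-\zeta}{v-\zeta}\Big],\qquad
\Theta^\pm_{r\mp1}(v,z)=T_{r\mp1}\big[\big((z-\zeta)(v-\zeta)\big)^{\pm1}\big].
\]
The kernel of \cite{AJvM1,AJvM2}, in the form given in \cite[\S3]{AvM}, is
$\LT=-\BH^{\tau_1-\tau_2}(\theta_2-\theta_1)+\sum_{i=1}^4\BL_i$, where
\begin{equation}\label{dTac}
\begin{aligned}
\BL_1&=\oint_{\Gamma_0}\dd v\int_{L_+}\dd z\ \frac{v^{\rho-\tau_1}z^{\tau_2-\rho}}{z-v}\,
e^{-v^2-\theta_1v+z^2+\theta_2z}\,\frac{\Theta_r(v,z)}{\Theta_r},\\
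\BL_2&=\int_{L_+}\dd v\oint_{\Gamma_0}\dd z\ \frac{v^{-\tau_1}z^{\tau_2}}{v-z}\,
e^{v^2-(\theta_1-\beta)v-z^2+(\theta_2-\beta)z}\,\frac{\Theta_r(z,v)}{\Theta_r},\\
\BL_3&=\int_{L_+}\dd v\int_{L_+}\dd z\ v^{-\tau_1}z^{\tau_2-\rho}\,
e^{v^2-(\theta_1-\beta)v+z^2+\theta_2z}\,\frac{r\,\Theta^+_{r-1}(v,z)}{\Theta_r},\\
\BL_4&=-\oint_{\Gamma_0}\dd v\oint_{\Gamma_0}\dd z\ v^{\rho-\tau_1}z^{\tau_2}\,
e^{-v^2-\theta_1v-z^2+(\theta_2-\beta)z}\,\frac{\Theta^-_{r+1}(v,z)}{(r+1)\Theta_r}.
\end{aligned}
\end{equation}
This formula is all we use about the tiling model. Exchanging $v$ and $z$ in it gives the known symmetry
\begin{equation}\label{invol}
\LT(\tau_1,\theta_1;\tau_2,\theta_2)=\LT(\rho-\tau_2,\beta-\theta_2;\rho-\tau_1,\beta-\theta_1).
\end{equation}

\section{Orthogonal polynomials on $L_+$ and on a half-line}

\subsection{A Gaussian transform}

For an integer $a\ge0$ and $s<b$, put $V_a(s)=s^2/2-a\log(b-s)$. Let $P_{n,a}$ be the monic orthogonal polynomial of degree $n$ for the positive weight $e^{-V_a}$ on $(-\infty,b)$. Define
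\[
\pi_k^{(\rho)}(s)=(s-b)^{(k-\rho)_+}P_{n,a}(s),\qquad
\nu_k^{(\rho)}(ds)={\rm const}\cdot P_{n,a}(s)^2e^{-V_a(s)}{\bf 1}_{s<b}\,ds,
\]
where $n=\min(k,\rho)$, $a=|k-\rho|$, and $\nu_k^{(\rho)}$ has mass $1$. We abbreviate
\[
\pi_k=\pi_k^{(\rho)},\qquad \pi_k^*=\pi_k^{(\rho-1)},\qquad \nu_k=\nu_k^{(\rho-1)} .
\]
For $\rho=0$ we set $\pi_k^*=(s-b)^k$ and $\nu_k=\delta_b$. Both $\pi_k$ and $\pi_k^*$ are monic of degree $k$, with all zeros in $(-\infty,b]$.

Let $\mathfrak g$ be the standard Gaussian density, and put $\widehat\varphi(\zeta)=\int_\BR\mathfrak g(s+2\zeta)\varphi(s)\,ds$. If $\varphi$ is a monic polynomial of degree $k$, then $\widehat\varphi$ is a polynomial with leading term $(-2\zeta)^k$. In general,
\begin{equation}\label{lap}
\widehat\varphi(\zeta)W(\zeta)=\zeta^{-\rho}\int_\BR e^{2\zeta(b-s)}\mathfrak g(s)\varphi(s)\,ds .
\end{equation}
Suppose $e^{-2\zeta s}\mathfrak g(s)\varphi(s)$ is a Schwartz function for $\zeta\in L_+$. Laplace inversion then gives
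\begin{equation}\label{ell}
\ell_j[\varphi]:=\langle\zeta^j\widehat\varphi\rangle=2^{\rho-j-1}\times
\begin{cases}
\displaystyle\int_{-\infty}^b\frac{(b-s)^{\rho-j-1}}{(\rho-j-1)!}\,\mathfrak g(s)\varphi(s)\,ds,& j<\rho,\\[3mm]
(\mathfrak g\varphi)^{(j-\rho)}(b),& j\ge\rho .
\end{cases}
\end{equation}

\begin{lemma}\label{l:dual}
All Hankel determinants of $\langle\cdot\rangle$ are nonzero, and its monic orthogonal polynomials are $p_k=(-2)^{-k}\widehat\pi_k$. Let $\Lambda_k$ be the combination of $\ell_0,\dots,\ell_k$ given by $\Lambda_k[\varphi]=\langle p_k\widehat\varphi\rangle$. Then there is $c_k>0$ such that
\begin{equation}\label{chi}
\chi_k(z):=\Lambda_k\Big[\frac1{z-s}\Big]=\frac{c_k}{\pi_k^*(z)}\int\frac{\nu_k(ds)}{z-s},\qquad z\notin(-\infty,b].
\end{equation}
Here $\Lambda_k$ acts in the variable $s$ through the right side of \eqref{ell}.
\end{lemma}

\begin{proof}
By \eqref{ell}, a polynomial is annihilated by $\ell_0,\dots,\ell_{k-1}$ exactly when it equals $(s-b)^{(k-\rho)_+}P$, with $P$ orthogonal for $e^{-V_{|k-\rho|}}$ to all degrees below $\min(k,\rho)$. No nonzero polynomial of degree below $k$ has this property, and $\pi_k$ has it. This proves the first assertion.

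The functional $\Lambda_k$ annihilates all degrees below $k$. Hence $\pi_k^*(z)\chi_k(z)=\Lambda_k[\pi_k^*(s)/(z-s)]$, and it suffices to show that $\pi_k^*\Lambda_k=c_k\nu_k$ with $c_k>0$.

If $k<\rho$, then $\Lambda_k$ has a density $Qe^{-V_{\rho-1-k}}$ with $\deg Q\le k$ and $Q(b)>0$. By orthogonality $Q$ is a positive multiple of $P_{k,\rho-1-k}=\pi_k^*$, as required.

If $k\ge\rho\ge1$, multiplication by $(s-b)^{k+1-\rho}$ kills $\ell_\rho,\dots,\ell_k$. It turns $\Lambda_k$ into a density $Qe^{-V_{k+1-\rho}}$ with $\deg Q\le\rho-1$, which annihilates all degrees below $\rho-1$. So $Q$ is a multiple of $P_{\rho-1,k+1-\rho}$, and $\pi_k^*\Lambda_k=c_k\nu_k$. For $\rho=0$ this relation is immediate. In these last two cases the most singular term of $\chi_k(z)$ as $z\downarrow b$ comes from $\ell_k$ and is positive. Hence $c_k>0$.
\end{proof}

\subsection{Four integral representations}

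Put $h_k=\langle p_k^2\rangle$. For $v$ to the left of $L_+$ put $q_k(v)=\langle p_k(\zeta)/(v-\zeta)\rangle$. Moving $L_+$ to the right shows that $q_k$ is entire. Define also
\[
\tilde q_k=p_k+\frac{q_k}{W},\qquad
\Psi_k(\theta)=\int_{L_-}e^{z^2+\theta z}p_k(z)\dd z,\qquad
\Phi_k(\theta)=\int_{L_+}e^{-v^2-\theta v}p_k(v)W(v)\dd v .
\]

\begin{lemma}\label{l:rep}
Let $\CR$ be a counterclockwise contour around $(-\infty,b]$. Then
\begin{align}
\Psi_k(\theta)&=\frac{(-2)^{-k}}{\sqrt2}\int_{\I\BR}e^{(z-\theta/2)^2-z^2/2}\,\pi_k(z)\dd z,\label{repPsi}\\
\Phi_k(\theta)&=\sqrt2\int_{\CR}e^{-(z-\theta/2)^2+z^2/2}\,\chi_k(z)\dd z,\label{repPhi}\\
q_k(v)&=-2\sqrt{2\pi}\int_{b+1+\I\BR}e^{(z+2v)^2/2}\,\chi_k(z)\dd z,\label{repq}\\
\tilde q_k(z)&=(-2)^{-k}\int_b^\infty\mathfrak g(s+2z)\,\pi_k(s)\,ds\qquad\text{if }k\ge\rho .\label{repqt}
\end{align}
\end{lemma}

\begin{proof}
Let $N,N'$ be independent standard Gaussians. Moving $L_-$ to $-\theta/2+\I\BR$ gives
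\[
(-2)^k\Psi_k(\theta)=\frac{e^{-\theta^2/4}}{2\sqrt\pi}\,{\mathbb E}\,\pi_k(\theta+N-\I\sqrt2N')
=\frac{e^{-\theta^2/4}}{2\sqrt\pi}\,{\mathbb E}\,\pi_k(\theta+\I N),
\]
because $N-\I\sqrt2N'$ and $\I N$ have the same moments. This is \eqref{repPsi}.

For $\varphi(s)=e^{-(s-\theta/2)^2+s^2/2}$ we have $\widehat\varphi(\zeta)=e^{-\zeta^2-\theta\zeta}/\sqrt2$. So $\Phi_k(\theta)=\sqrt2\Lambda_k[\varphi]$, and Cauchy's formula gives \eqref{repPhi}.

Next take, with a vertical line to the right of $s$,
\[
\varphi(s)=\int\frac{e^{(z+2v)^2/2}}{z-s}\dd z=\frac1{\sqrt{2\pi}}\int_0^\infty e^{ts+2vt-t^2/2}\,dt .
\]
Then $\widehat\varphi(\zeta)=1/\big(2\sqrt{2\pi}(\zeta-v)\big)$ for $\re\zeta>\re v$. So $q_k(v)=-2\sqrt{2\pi}\Lambda_k[\varphi]$, which is \eqref{repq}.

Finally, by \eqref{lap}, $(-2)^kp_kW=\zeta^{-\rho}(F_-+F_+)$, where $F_-$ and $F_+$ are the parts of the integral over $s<b$ and $s>b$. The function $F_+$ is $O(1/\zeta)$ to the right of $L_+$, and $F_-$ is $O(1/\zeta)$ to its left. If $k\ge\rho$, orthogonality shows that $F_-$ vanishes to order $\rho$ at $0$. Closing the contour to the right for $F_+$ and to the left for $F_-$ gives $(-2)^kq_k(v)=-v^{-\rho}F_-(v)$. Hence $(-2)^k\tilde q_k(z)=z^{-\rho}F_+(z)/W(z)$, which is \eqref{repqt}.
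\end{proof}

\section{The ratios of $\Theta$'s and the kernel for arbitrary $\rho$ and $\beta$}

For two sequences of functions $f_k,g_k$, write
\[
[f,g](z,v)=\frac{f_r(z)g_{r-1}(v)-f_{r-1}(z)g_r(v)}{h_{r-1}\,(z-v)} .
\]
The Christoffel--Uvarov formulas for averages of products and ratios of two characteristic polynomials \cite[\S2]{BDS} read
\begin{equation}\label{CU}
\frac{r\,\Theta^+_{r-1}(v,z)}{\Theta_r}=[p,p](z,v),\qquad
\frac{\Theta_r(v,z)}{(z-v)\Theta_r}=[p,q](z,v),\qquad
-\frac{\Theta^-_{r+1}(v,z)}{(r+1)\Theta_r}=[q,q](z,v).
\end{equation}
They are algebraic identities, valid for any weight with nonzero Hankel determinants. Letting $z\to v$ in the second one gives the Wronskian identity
\begin{equation}\label{Wr}
p_rq_{r-1}-p_{r-1}q_r=\tilde q_rq_{r-1}-\tilde q_{r-1}q_r=h_{r-1}.
\end{equation}

\begin{proposition}\label{p:exact}
Place $\Gin$ and $\Gout$ between $L_-$ and $L_+$. Let $f_k=p_k$ on $L_-$ and $f_k=\tilde q_k$ on $\Gin$. Let $g_k=p_kW$ on $L_+$ and $g_k=q_k$ on $\Gout$. Then
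\begin{equation}\label{exact}
\begin{aligned}
\LT(\rho+\tau_1,\theta_1;\rho+\tau_2,\theta_2)={}&-(-1)^{\tau_1-\tau_2}\,\BH^{\tau_1-\tau_2}(\theta_1-\theta_2)\\
&+\int_{L_++\Gout}\dd v\int_{L_-+\Gin}\dd z\
\frac{z^{\tau_2}e^{z^2+\theta_2z}}{v^{\tau_1}e^{v^2+\theta_1v}}\,[f,g](z,v).
\end{aligned}
\end{equation}
If $\rho+\tau_2\ge0$, one may take $f_k=p_k$ on $\Gin$ as well.
\end{proposition}

\begin{proof}
Shift both levels by $\rho$ in \eqref{dTac} and insert \eqref{CU}. The four integrands become the fraction in \eqref{exact} multiplied by
\[
[p,q],\qquad [q/W,\,pW],\qquad [p,\,pW],\qquad [q/W,\,q],
\]
respectively. The last two have no pole at $z=v$. Use $\Gin$ for the $v$-circles and $\Gout$ for the $z$-circles. In $\BL_1$ and $\BL_3$, deform the $z$-contour $L_+$ into $L_-+\Gout$. On $\Gout$ the functions $p_k$ and $q_k/W$ then add up to $\tilde q_k$. We obtain the double integral in \eqref{exact}, but with the two circles interchanged.

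By \eqref{Wr}, $[\tilde q,q]$ has residue $1$ at $z=v$. Restoring the order of the circles therefore adds
\[
\oint_{\Gamma_0}v^{\tau_2-\tau_1}e^{(\theta_2-\theta_1)v}\dd v
=\BH^{\tau_1-\tau_2}(\theta_2-\theta_1)-(-1)^{\tau_1-\tau_2}\BH^{\tau_1-\tau_2}(\theta_1-\theta_2),
\]
which gives \eqref{exact}. If $\rho+\tau_2\ge0$, then $z^{\tau_2}q_k/W$ is analytic inside $\Gin$ and contributes nothing.
\end{proof}

\section{The equilibrium measure and the zeros of $\pi_k$ and $\pi_k^*$}\label{s:zeros}

From now on the hypotheses of Theorem \ref{main} are in force and $r$ is large. The letters $c,C$ denote positive constants independent of $r$. We put $n=\min(r,\rho)$ and $a=|r-\rho|$.

\subsection{The measure}

Put $G=\sqrt{XY}$, $s_\pm=-Z\pm2G$ and $J=[s_-,s_+]$. Note that $b-s_+=(\sqrt X-\sqrt Y)^2\ge0$. Define $m(z)$ off $J$ by
\begin{equation}\label{m}
z=x+\frac{G^2}x-Z,\qquad m=\frac{G^2}x+\frac{XZ}{x-X},\qquad |x|>G .
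\end{equation}
Then $m\sim r/z$ at infinity. There is a pole off $J$ only if $X>Y$, that is $r>\rho$. It lies at $z=b$ and has residue $Z(X-Y)=r-\rho$. Let $\tilde m$ be the value of $m$ with $x$ replaced by $G^2/x$. From $(x-X)(G^2/x-X)=X(b-z)$ one finds
\begin{equation}\label{sumdiff}
\tilde m+m=z+\frac{\rho-r}{b-z},\qquad
\tilde m-m=\sqrt{(z-s_-)(z-s_+)}\,\Big(1+\frac Z{b-z}\Big),
\end{equation}
where the root is $x-G^2/x$. Consequently $m(z)=\int\mu(ds)/(z-s)$, where
\[
\mu=(r-\rho)_+\delta_b+\mu_0,\qquad
\mu_0(ds)=\frac{\sqrt{(s-s_-)(s_+-s)}}{2\pi}\Big(1+\frac Z{b-s}\Big){\bf 1}_J\,ds,
\]
and $\mu_0$ has mass $n$. Let $s_*$ be the right end of the support of $\mu$. Thus $s_*=b$ if $\rho\le r$, and $s_*=s_+$ if $\rho\ge r$.

Suppose $n\ge1$. Put $g(z)=\int\log(z-s)\mu_0(ds)$ and $U=\re g$. By \eqref{sumdiff}, $V_a-2U$ equals a constant $\ell_*$ on $J$. Put $I=V_a-2U-\ell_*$. For $s<b$ outside $J$, \eqref{sumdiff} gives $I'=\tilde m-m$. Hence
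\begin{equation}\label{I}
I(s)\ge\tfrac12\dist(s,J)^2\quad(s<b),\qquad
I'(s)\ge(s-s_+)\Big(1+\frac Z{b-s}\Big)\quad(s_+<s<b).
\end{equation}

We have $X/Z+2\kappa\to1$ and $r=\kappa M^2+XZ$. Moreover $\om-s_+=M(1-\sqrt\kappa)^2$, and $\om-b=Z(M-Y)/M$, which is at least $Z^2/M$ when $\rho\le r$. It follows that
\begin{equation}\label{sizes}
Z\asymp M\asymp\sg^3\asymp\sqrt r,\qquad X,\,G,\,\om\le CZ,\qquad \om-s_*\ge cZ .
\end{equation}
Since $b\ge s_+$, the density of $\mu_0$ is at most $CZ(1+\sqrt{Z/(s_+-s)})$. So, for all $\delta>0$,
\begin{equation}\label{holder}
\mu_0(\text{any interval of length }\delta Z)\le Cr\sqrt\delta .
\end{equation}
The point $z=\om$ corresponds to $x=M$ in \eqref{m}. Differentiating there gives
\begin{equation}\label{mder}
m(\om)=\om,\qquad 1+m'(\om)=\frac D{1-\kappa}=\frac{2w_r}{\sg^2},\qquad m''(\om)=\frac2{\sg^3}+O\Big(\frac{|D|}Z\Big).
\end{equation}
This is the origin of the scaling \eqref{scal}.

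\subsection{The zeros}

\begin{lemma}\label{l:zeros}
Fix $\ep>0$, and let $\pi$ be one of $\pi_r,\pi_{r-1},\pi_r^*,\pi_{r-1}^*$. For large $r$, all zeros of $\pi$ are at most $s_*+\ep Z/2$, and
\[
\Big|\frac{\pi'(z)}{\pi(z)}-m(z)\Big|\le C_\ep\frac{\log r}{Z}\qquad\text{whenever }\dist\big(z,(-\infty,s_*]\big)\ge\ep Z .
\]
\end{lemma}

\begin{proof}
For $\rho=0$ the four polynomials are powers of $z-b$ and $\mu=r\delta_b$, so the claim is clear. Assume $n\ge1$.

\step{Step 1.} Let $\deg Q\le n$. The function $F=Qe^{-g}$ is bounded and analytic off $J$, and $|F|^2=e^{\ell_*+I}|Q|^2e^{-V_a}$ on $(-\infty,b)$. Cauchy's formula, with the contour collapsed onto $J$, and the Schwarz inequality give
\begin{equation}\label{hardy}
|F(z)-F(\infty)|^2\le CZ\,e^{\ell_*}\int_J|Q|^2e^{-V_a}\,ds\qquad\text{if }\dist(z,J)\ge1 .
\end{equation}

\step{Step 2: the extreme zeros.} If $Q$ is real and $\deg Q<n$, then $F(\infty)=0$. So for $s<b$ with $\dist(s,J)\ge1$,
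\begin{equation}\label{range}
Q(s)^2e^{-V_a(s)}\le CZ\,e^{-I(s)}\int_JQ^2e^{-V_a}.
\end{equation}
A zero $x_0$ of $P_{n,a}$ is the mean of the probability density proportional to $Q^2e^{-V_a}$, where $Q=P_{n,a}/(s-x_0)$. By \eqref{I} and \eqref{range}, $x_0$ lies within $\ep Z/2$ of $J$.

For $a\ge1$, the zeros of $P_{n,a-1}$ are also at most $s_++\ep Z/2$. To see this we may assume $b>s_++\ep Z/2$. For $s\ge s_++1$, inequality \eqref{range} holds for the weight $e^{-V_{a-1}}$ with $e^{-I(s)}$ replaced by $e^{-I(s)}(b-s_-)/(b-s)$. In that range \eqref{I} gives $(I+\log(b-s))'\ge s-s_+$. So the new factor is at most $C_\ep e^{-(s-s_+)^2/2}$, and the same argument applies.

\step{Step 3: the polynomial $\pi_r$.} Cut $J$ into consecutive intervals $J_1,\dots,J_n$ of $\mu_0$-mass one. Choose $t_j\in J_j$ and put $Q(s)=\prod_j(s-t_j)$. Let $s\in J_i$. For $i<j<n$, bound $\log|s-t_j|$ by $\int_{J_{j+1}}\log|s-t|\,\mu_0(dt)$. For $1<j<i$, use $J_{j-1}$ instead. At most three factors and three intervals are left over. Each such factor is at most $4G$. By \eqref{holder}, the integral over each such interval is at least $-C\log r$. Hence $|Q|\le r^Ce^U$ on $J$, and therefore everywhere by the maximum principle. The extremal property of $P_{n,a}$ and \eqref{I} now give
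\[
\int P_{n,a}^2e^{-V_a}\le\int Q^2e^{-V_a}\le r^Ce^{-\ell_*}\int e^{-I}\le r^{C+1}e^{-\ell_*}.
\]
By \eqref{hardy}, $F=P_{n,a}e^{-g}$ satisfies $|F|\le r^C$ on $\{\dist(z,J)>\ep Z/2\}\cup\{\infty\}$. This domain is simply connected. By Step 2, $F$ has no zero in it, and $F(\infty)=1$. Since $|J|\le CZ$, the Borel--Carath\'eodory inequality gives $|\log F|\le C_\ep\log r$ for $\dist(z,J)\ge3\ep Z/4$. Cauchy's estimate then bounds $F'/F=\pi_r'/\pi_r-m$ as claimed.

\step{Step 4: the other three polynomials.} The zeros of $P_{n,a}$ interlace with those of $P_{n-1,a}$, of $P_{n-1,a+1}$ and of $P_{n,a-1}$. This is classical and follows from Christoffel's formula \cite[\S2.5, \S3.3]{Sz}. Each of our polynomials is one of these four times a power of $s-b$, whose exponent differs from that in $\pi_r$ by at most one.

If $\rho\le r$, all zeros are at most $b=s_*$. If $\rho>r$, the powers of $s-b$ are absent, and the bound on the zeros follows from Step 2 and interlacing. In both cases the zero counting functions of $\pi$ and $\pi_r$ differ by at most $2$. Integration by parts gives $|\pi'/\pi-\pi_r'/\pi_r|\le C_\ep/Z$ in the stated region.
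\end{proof}

\subsection{An inequality for wide strips}

\begin{lemma}\label{l:psi}
Let $\rho\ge r$ and $\psi(s)=U(s)-s^2/2$. Then $\psi(s)\le\psi(\om)-c(\om-s)^2$ for all $s\le\om$.
\end{lemma}

\begin{proof}
Here $\mu=\mu_0$, and by \eqref{m},
\[
\psi'=\re(m-z),\qquad m-z=-x+\frac{Zx}{x-X}=\frac{x(M-x)}{x-X}.
\]
Put $\vartheta=X/G\in(0,1]$, $\delta=Z/G$ and $\lambda=X/Z$. Since $(1-\lambda)(1+\lambda)^2\le32/27$,
\[
\delta^2=\frac2{(1-\lambda-D)(1+\lambda)^2}\ge\frac{27}{16}-o(1),\qquad\text{so}\quad\delta\ge1.29 .
\]
Also $G\ge cZ$, because $1-D\le G/Z+2G^2/Z^2$. On $J$ write $s=-Z+2Gy$ with $|y|\le1$. Then
\begin{equation}\label{psiJ}
\psi'(s)=G\Big(\delta\,\frac{1-\vartheta y}{1-2\vartheta y+\vartheta^2}-y\Big).
\end{equation}
Off $J$ we have $\psi''\le-1$. Moreover $\psi'(\om)=0$ and $\psi'(s_-)>0$. It therefore suffices to prove $\max_J\psi\le\psi(\om)-cr$.

Suppose $\vartheta\le2/3$. For $0\le y\le1$,
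\[
y\,\frac{1-2\vartheta y+\vartheta^2}{1-\vartheta y}=y+\frac{\vartheta y(\vartheta-y)}{1-\vartheta y}\le1+\frac29<\delta .
\]
So $\psi$ increases on $J$, and $\psi(s_+)\le\psi(\om)-(\om-s_+)^2/2$ gives the claim.

Suppose $\vartheta>2/3$. The fraction in \eqref{psiJ} is at least $1/2$, so
\[
\max_J\psi-\psi(s_+)\le G^2(1-\delta/2)_+^2<0.13\,G^2 .
\]
On the other hand $M/G=\vartheta+\delta>1.95$, and so
\[
\psi(\om)-\psi(s_+)=\int_G^M\frac{x(M-x)}{x-X}\Big(1-\frac{G^2}{x^2}\Big)dx
\ge G^2\int_1^{1.95}(1.95-y)(1-y^{-2})\,dy>0.16\,G^2 .
\]
The last integral equals $\frac12(0.95)^2-0.95+\log1.95$. The claim follows.
\end{proof}

\section{Scaling and asymptotics}

Fix $T>0$ and put $\Sigma=\{\xi\in\BC:\re\xi\ge-T,\ |\im\xi|\le1\}$. Put $f_k^\circ=\tilde q_k$ if $\rho<r$, and $f_k^\circ=p_k$ if $\rho\ge r$.

\begin{proposition}\label{p:asym}
For $k=r-1,r$ there are numbers $\alpha_k,\gamma_k$, with $(-1)^k\alpha_k>0$ and $\gamma_k>0$, such that
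\begin{align}
\frac{\Psi_k(2\om+\xi/\sg)}{\sg\alpha_k}&\to\int_{\CR_R}e^{\AR_w(u)-\xi u}\dd u,&
\frac{e^{z^2+2\om z}f_k^\circ(z)}{\alpha_k}\Big|_{z=-\sg u}&\to e^{\AR_w(u)},\label{as1}\\
\frac{\Phi_k(2\om+\xi/\sg)}{\sg\gamma_k}&\to\int_{\CR_L}e^{-\AR_w(u)+\xi u}\dd u,&
\frac{e^{-v^2-2\om v}q_k(v)}{\gamma_k}\Big|_{v=-\sg u}&\to-e^{-\AR_w(u)},\label{as2}
\end{align}
locally uniformly in $\xi\in\Sigma$ and $u\in\BC$. On $\Sigma$, the two quotients on the left are bounded by $Ce^{-\re\xi}$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The phase}

Let $\pi$ be one of the four polynomials of Lemma \ref{l:zeros}. Write its zeros as $\om-d_i$, so that $d_i\ge cZ$. Put
\[
\phi(z)=\log\pi(z)-z^2/2,\qquad R(\eta)=\phi(\om+\eta)-\phi(\om)+\eta^2 .
\]
To the right of the zeros, $\phi''$ is increasing and at most $-1$. With $E(x)=\log(1+x)-x+x^2/2$ we have the exact formula
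\begin{equation}\label{Rexact}
R(\eta)=R'(0)\eta+\tfrac12R''(0)\eta^2+\sum_iE(\eta/d_i),\qquad R''(0)=1-\sum_id_i^{-2}.
\end{equation}
Lemma \ref{l:zeros}, Cauchy's estimates and \eqref{mder} give
\[
R'(0)=\phi'(\om)=O(Z^{-1}\log r),\qquad \sg^2R''(0)\to2w,\qquad \sg^3R'''(0)\to2 .
\]
Also $R^{(4)}(\eta)=O(1/r)$ for $|\eta|\le cZ$. Hence
\begin{equation}\label{Rlim}
R(\sg u)\to\AR_w(u)\quad\text{locally uniformly in }\BC .
\end{equation}

We also need a bound on the rays $\arg\eta=\pm4\pi/5$. For $x=te^{\pm4\pi\I/5}$,
\[
\frac d{dt}\re E(x)=\cos\Big(\frac{2\pi}5\Big)\frac{t^2(1+t)}{|1+x|^2},
\]
so $\re E(x)\ge c\min(t^2,t^3)$. Now $\sum d_i^{-2}\to1$, and for large $C$ the terms with $d_i>CZ$ contribute at most $1/2$ to this sum. Therefore \eqref{Rexact} gives, for $\arg u=\pm4\pi/5$,
\begin{equation}\label{Rray}
\re R(\sg u)\ge c\min(|u|^3,\sg^2|u|^2)-C|u|-C|u|^2\ge|u|^2-C' .
\end{equation}

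Finally put $s_0=\om-\ep_0Z$, where $\ep_0$ is a small constant. We take it so small that $s_0\ge s_*+\frac34(\om-s_*)$ and $d_i\ge4\ep_0Z$. One more condition is imposed in Section \ref{ss:dual}. By \eqref{Rexact},
\begin{equation}\label{Rcrude}
|R(\eta)|\le C\ep_0^2r\qquad\text{for }|\eta|\le2\ep_0Z,
\end{equation}
with $C$ independent of $\ep_0$.

\subsection{Asymptotics of $\Psi_k$ and $f_k^\circ$}

Take $\pi=\pi_k$ and $\alpha_k=(-2)^{-k}e^{\phi(\om)}/\sqrt2$.

\step{Step 1: $\Psi_k$.} Let $B=3+|w|$. In \eqref{repPsi} move the contour to $z=\om+\xi/(2\sg)+\sg u$, with $u\in B+\I\BR$. Then
\[
\frac{\Psi_k(2\om+\xi/\sg)}{\sg\alpha_k}=\int_{B+\I\BR}e^{\sg^2u^2+\phi(z)-\phi(\om)}\dd u .
\]
The exponent equals $R(\sg u+\frac\xi{2\sg})-\xi u-\frac{\xi^2}{4\sg^2}$, which tends to $\AR_w(u)-\xi u$.

To dominate the integrand, write $z=x+\I t$. Here $x\ge\om+(B-1)\sg$, so \eqref{Rlim} and the monotonicity of $\phi''$ give $\phi''(x)\ge-2+2\sg^{-2}$. Applying $\log(1+y)\le y$ to each factor of $|\pi(z)|^2/\pi(x)^2$ yields
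\[
\re\phi(z)\le\phi(x)-\tfrac12t^2\phi''(x)\le\phi(x)+(1-\sg^{-2})t^2 .
\]
The concave function $\phi$ lies below its tangent at $\om+B\sg$, whose slope is $-2B\sg+O(1/\sg)$. Hence $\phi(x)\le\phi(\om)-B^2\sg^2-\re\xi+C$. Since $|t-\sg\im u|\le1/(2\sg)$, the integrand is at most
\[
C\exp\big(-\re\xi-(\im u)^2+|\im u|\big).
\]
This proves the first limit in \eqref{as1}, together with its bound.

\step{Step 2: $f_k^\circ$.} By \eqref{repqt} and Lemma \ref{l:dual}, with $s=\om+\eta$,
\[
\frac{e^{z^2+2\om z}f_k^\circ(z)}{\alpha_k}\Big|_{z=-\sg u}
=\frac1{\sqrt\pi}\int e^{-(\eta-\sg u)^2+R(\eta)}\,d\eta
=\frac1{\sqrt\pi}\int e^{-\sg^2u^2+2\sg u\eta+\phi(s)-\phi(\om)}\,d\eta .
\]
The integral is over $s>b$ if $\rho<r$, and over $\BR$ if $\rho\ge r$. (Here $e^{\phi(s)}$ stands for $\pi(s)e^{-s^2/2}$.) Let $u$ stay in a compact set, and let $B'$ be a large constant.

Replace the segment $|\eta|\le B'\sg$ by the other three sides of the rectangle whose horizontal side passes through $\sg u$. By \eqref{Rlim}, the horizontal side contributes $e^{\AR_w(u)}+o(1)$, and the vertical sides contribute $O(e^{-c\sg^2})$.

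On the rest of the range we claim that $\re\phi(s)-\phi(\om)\le-c\eta^2$, with $c$ independent of $B'$. Given the claim, that part is $O(e^{-c\sg^2})$ for large $B'$. To the right of the zeros the claim follows from $\phi''\le-1$ and $\phi'(\om)=o(1)$. There remains the case $\rho\ge r$, $s\le s_0$. Since the zeros are real, $|\pi(s)|\le|\pi(s+\I\ep Z)|$. By \eqref{holder}, $U(s+\I\ep Z)\le U(s)+Cr\sqrt\ep$. Integrating the estimate of Lemma \ref{l:zeros} from $\om$ to $s+\I\ep Z$ gives
\[
\re\phi(s)-\phi(\om)\le\psi(s)-\psi(\om)+Cr\sqrt\ep+C_\ep\big(1+|\eta|/Z\big)\log r .
\]
As $|\eta|\ge\ep_0Z$, Lemma \ref{l:psi} gives the claim when $\ep$ is small compared with $\ep_0^4$. This proves \eqref{as1}.

\subsection{Asymptotics of $\Phi_k$ and $q_k$}\label{ss:dual}

Now take $\pi=\pi_k^*$, and put
\[
\bar\nu=\int_{s\le s_0}\frac{\nu_k(ds)}{\om-s}>0,\qquad \gamma_k=\sqrt2\,c_k\,\bar\nu\,e^{-\phi(\om)}>0 .
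\]
Insert \eqref{chi} into \eqref{repPhi} and \eqref{repq}, and set $z=\om+\eta$. The two quotients in \eqref{as2} become
\begin{align}
&\frac1{\sg\bar\nu}\int\nu_k(ds)\int_{\CR-\om}\frac{e^{-R(\eta)+\xi\eta/\sg-\xi^2/(4\sg^2)}}{\om+\eta-s}\dd\eta,\label{J1}\\
-&\frac{2\sqrt\pi}{\bar\nu}\int\nu_k(ds)\int_{b+1-\om+\I\BR}\frac{e^{(\eta-\sg u)^2-R(\eta)}}{\om+\eta-s}\dd\eta .\label{J2}
\end{align}
We choose the $\eta$-contour separately for each $s$. Let $\CR(t)$ be the upward contour made of the vertical segment joining $te^{\pm4\pi\I/5}$ and the two rays $\arg\eta=\pm4\pi/5$, $|\eta|\ge t$. For $t\ge2\sg$ we have $\re\eta\le-\sg$ on it. So for $\xi\in\Sigma$,
\begin{equation}\label{xib}
\big|e^{\xi\eta/\sg-\xi^2/(4\sg^2)}\big|\le Ce^{-\re\xi+C|\eta|/\sg},\qquad\eta\in\CR(t).
\end{equation}
On vertical lines to the right of the zeros, $|\pi(z)|\ge\pi(\re z)$. This gives
\begin{equation}\label{vert}
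\big|e^{-R(\eta)}\big|\le e^{-R(\re\eta)+(\im\eta)^2/2}.
\end{equation}

\step{Step 1: the part $s\le s_0$.} Use the contour $\CR(2\sg)$ in \eqref{J1}, and the vertical line through $\sg u$ in \eqref{J2}. No pole is crossed. On both contours $(\om-s)/(\om+\eta-s)$ is bounded, and it tends to $1$ for $\eta=O(\sg)$, uniformly in $s\le s_0$.

In \eqref{J1}, rescale $\eta$ by $\sg$. Then \eqref{Rlim}, \eqref{Rray}, \eqref{xib} and dominated convergence give the first limit in \eqref{as2}, with the bound $Ce^{-\re\xi}$. In \eqref{J2}, the part $|\im\eta|\ge B'\sg$ is $O(e^{-c\sg^2})$ for large $B'$, by \eqref{vert}. On the rest we use \eqref{Rlim} and $\int e^{(\eta-\sg u)^2}\dd\eta=1/(2\sqrt\pi)$. This gives the second limit.

It remains to show that $s>s_0$ contributes a negligible amount. This range is empty unless $b>s_0$, which forces $\rho>r$. We assume this from now on.

\step{Step 2: the tail of $\nu_k$.} The density of $\nu_k$ is $\nu(s)={\rm const}\cdot\pi(s)^2(b-s)^{a'}e^{-s^2/2}$, with $a'\in\{a-1,a\}$. Put $s_1=s_++(\om-s_+)/4$. By Lemma \ref{l:zeros} and \eqref{I}, for $s_1\le s<b$,
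\[
(\log\nu)'(s)\le-I'(s)+\frac1{b-s}+o(1)\le-cZ .
\]
Also $\nu(s_1+1)\le\int_{s_1}^{s_1+1}\nu\le CZ\bar\nu$. Since $s_0-s_1\ge(\om-s_+)/2$, there is $c_1>0$, independent of $\ep_0$, with
\begin{equation}\label{tail1}
\nu(s)\le\bar\nu\,e^{-c_1r-c_1Z(s-s_0)}\qquad(s_0\le s<b).
\end{equation}
The function $\nu e^{-\phi}={\rm const}\cdot\pi(s)(b-s)^{a'}$ is log-concave on $[s_0,b)$. Its logarithmic derivative at $s_0$ is at most $-cZ$, because $\phi'(s_0)>0$. By \eqref{Rcrude}, $\phi(\om)-\phi(s_0)\le C\ep_0^2r$. Therefore
\begin{equation}\label{tail2}
\nu(s)\,e^{\phi(\om)-\phi(s)}\le\bar\nu\,e^{-c_1r+C\ep_0^2r-cZ(s-s_0)}\qquad(s_0\le s<b).
\end{equation}

\step{Step 3: the part $s>s_0$.} Use the contour $\CR(2\ep_0Z)$ in \eqref{J1}, and the line $\re\eta=-2\ep_0Z$ in \eqref{J2}. In each case we cross only the pole $\eta=s-\om$, and $|\om+\eta-s|\ge1$ on the new contour. By \eqref{Rray}, \eqref{Rcrude}, \eqref{xib} and \eqref{vert}, the new $\eta$-integrals are at most $e^{C\ep_0^2r-\re\xi}$ and $e^{C\ep_0^2r}$, respectively. With $\eta=s-\om$, the two residues are
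\[
e^{\phi(\om)-\phi(s)}\,e^{-(\xi/(2\sg)-\eta)^2}\qquad\text{and}\qquad e^{\phi(\om)-\phi(s)}\,e^{\sg^2u^2-2\sg u\eta}.
\]
The second factors are at most $Ce^{\sg^2+2\sg\eta-\re\xi}$ and $e^{C\sg^2+C\sg|\eta|}$ in modulus; the first bound uses $-y^2\le\sg^2-2\sg y$.

Now integrate over $s>s_0$, using \eqref{tail1} for the contour terms and \eqref{tail2} for the residues. The constants multiplying $\ep_0^2r$ do not depend on $\ep_0$, so we can fix $\ep_0$ with $C\ep_0^2<c_1/3$. Since $\sg=o(Z)$, the contributions to \eqref{J1} and \eqref{J2} are $O(e^{-c_1r/2-\re\xi})$ and $O(e^{-c_1r/2})$. This proves \eqref{as2} and completes the proof of Proposition \ref{p:asym}.\qed

\section{Proof of the main Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
We use \eqref{exact} with $\theta_i=2\om+\xi_i/\sg$ and with $f_k=f_k^\circ$ on $\Gin$. The latter is allowed, because $\rho\ge r$ implies $\rho+\tau_2\ge0$ for large $r$. After multiplication by $(-\sg)^{\tau_1-\tau_2}/\sg$, the first term of \eqref{exact} is exactly $-\BH^{\tau_1-\tau_2}(\xi_1-\xi_2)$.

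\step{Step 1: normalization.} Put
\[
\varpi_1=-\alpha_r\gamma_{r-1}/h_{r-1},\qquad \varpi_2=\alpha_{r-1}\gamma_r/h_{r-1}.
\]
Their ratio is positive, by Proposition \ref{p:asym}. Evaluating \eqref{Wr} at $0$ with \eqref{as1} and \eqref{as2} gives $\varpi_1(1+o(1))+\varpi_2(1+o(1))=1$. Hence both numbers are bounded, and
\begin{equation}\label{norm}
\varpi_1+\varpi_2\to1 .
\end{equation}

\step{Step 2: the two circles.} Take the radii $2\sg$ and $\sg$, and set $v=-\sg u$, $z=-\sg u'$. By \eqref{as1}, \eqref{as2} and \eqref{norm}, the part $\Gout\times\Gin$ of \eqref{exact}, multiplied by $(-\sg)^{\tau_1-\tau_2}/\sg$, tends to the part $\Gout\times(-\Gin)$ of \eqref{Kw}.

\step{Step 3: single integrals.} With $\theta=2\om+\xi/\sg$, we claim that
\begin{equation}\label{single}
\begin{aligned}
\frac{(-\sg)^{-\tau_2}}{\sg\alpha_k}\int z^{\tau_2}e^{z^2+\theta z}f_k(z)\dd z&\to\int u^{\tau_2}e^{\AR_w(u)-\xi u}\dd u,\\
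\frac{(-\sg)^{\tau_1}}{\sg\gamma_k}\int v^{-\tau_1}e^{-v^2-\theta v}g_k(v)\dd v&\to\int u^{-\tau_1}e^{-\AR_w(u)+\xi u}\dd u .
\end{aligned}
\end{equation}
In the first line the contours $L_-$ and $\Gin$ go to $\CR_R$ and $-\Gin$. In the second, $L_+$ and $\Gout$ go to $\CR_L$ and $\Gout$.

For the circles this follows directly from Proposition \ref{p:asym}. The left sides are then polynomials in $\xi$ of bounded degree with convergent coefficients. For the lines, the integrals are $\partial_\theta^{\tau_2}\Psi_k$ and $(-\partial_\theta)^{-\tau_1}\Phi_k$, where $\partial_\theta^{-1}=-\int_\theta^\infty$. The limits obey the same rule in $\xi$, since $\CR_R$ and $\CR_L$ may be taken in the right and left half-planes. So \eqref{single} follows from Proposition \ref{p:asym}, by Cauchy's estimates for derivatives and dominated convergence for antiderivatives. The bound $Ce^{-\xi}$ persists for real $\xi\ge-T+1$.

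\step{Step 4: the other three parts.} On $L_+\times L_-$, $L_+\times\Gin$ and $\Gout\times L_-$ we have $\re z<\re v$, and so
\[
\frac1{z-v}=-\frac1\sg\int_0^\infty e^{y(z-v)/\sg}\,dy .
\]
The exponential shifts both $\xi_1$ and $\xi_2$ by $y$. Each of the three parts, multiplied by $(-\sg)^{\tau_1-\tau_2}/\sg$, is therefore a combination, with coefficients $\varpi_1$ and $\varpi_2$, of $y$-integrals of products of the left sides of \eqref{single}. In each product one factor is $O(e^{-y})$ and the other grows at most polynomially. By dominated convergence, \eqref{norm} and $\int_0^\infty e^{-y(u'-u)}dy=1/(u'-u)$, we obtain the remaining three parts of \eqref{Kw}. All estimates are uniform for bounded $\xi_i$. This proves \eqref{upper}.

\step{Step 5: the lower edge.} Substitute $(u,u')\to(-u',-u)$ in \eqref{Kw}, and restore the order of the circles as in Proposition \ref{p:exact}. This gives
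\begin{equation}\label{Ksym}
\BK_w(-\tau_2,\xi_2;-\tau_1,\xi_1)=(-1)^{\tau_1-\tau_2}\BK_{-w}(\tau_1,\xi_1;\tau_2,\xi_2).
\end{equation}
Now \eqref{lower} follows from \eqref{upper}, \eqref{invol} and \eqref{Ksym}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The equation for $Z$ gives $X\sim Z\sim\sqrt r$. Hence $Y=\rho/M$ and $Y_0:=\rho/(2\sqrt r)$ are $O(r^{1/6})$. From $r=X(X+2Y-b)$ and $M=2X+Y-b$ we find, with errors $O(r^{-1/2})$,
\[
X=\sqrt r-Y+\frac b2+\frac{(Y-b/2)^2}{2\sqrt r},\qquad
Y=Y_0+\frac{Y_0^2}{2\sqrt r},\qquad
\kappa M=\frac Y2+\frac{Y(b-Y)}{4\sqrt r}.
\]
So $2\om$ equals \eqref{center} up to $O(r^{-1/2})$. Also $\sg\sim r^{1/6}$ and $D=(Y_0/2-b)/\sqrt r+O(r^{-2/3})$, whence $w_r\to\hat\rho/8-\hat\beta/4$. The uniformity in Theorem \ref{main} allows the stated replacements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
With $\lambda=X/Z$, the equation $D=0$ says that $Y=Z(1-\lambda)(1+\lambda)^2/(2\lambda)$. Substituting in \eqref{XYZ} gives the two formulas. Moreover
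\[
\frac r\rho=\frac\lambda{1+\lambda}+\frac{2\lambda^2}{(1-\lambda)(1+\lambda)^3}
\]
increases from $0$ to $\infty$ on $(0,1]$, so $\lambda$ exists and is unique. Theorem \ref{main} applies with $w_r=0$.
\end{proof}

\section{Epilogue: cusp-Airy, deformed cusp-Airy and transversal cusp-Airy}\label{s:epi}

{\em The parameter $w$ changes the process.} The substitution $u\to u-w$, $u'\to u'-w$ shows that $\BK_w(0,\xi;0,\xi)$ is the density of the Airy point process at $\xi+w^2$. Since $\frac{u'}{u(u'-u)}=\frac1{u'-u}+\frac1u$, we get, as $\xi\to+\infty$,
\[
\BK_w(1,\xi;1,\xi)=\BK_w(0,\xi;0,\xi)+(1+o(1))\,e^{w\xi+2w^3/3}\Ai(\xi+w^2).
\]
The first term on the right is negligible compared with the second. By \eqref{Ksym}, the ratio of the densities on the levels $1$ and $-1$ is asymptotic to $e^{2w\xi+4w^3/3}$. So the process determines $w$, and it has the mirror symmetry of the cusp-Airy process only for $w=0$.

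\medskip
{\em Comparison with \cite{AvM}.} That paper uses the functions
\[
A^{(0)}_\tau(\xi)=\int_{\CR_L+\Gamma_0}\frac{e^{-u^3/3+\xi u}}{u^\tau}\dd u,\qquad
A_\tau(\xi)=\int_{\CR_L}\frac{e^{-u^3/3+\xi u}}{u^\tau}\dd u+\oint_{\Gamma_0}\frac{e^{\xi u}}{u^\tau}\dd u .
\]
They coincide for $\tau\le3$, while $A_4=A_4^{(0)}+\frac13$. The two-circle part of \eqref{Kw} vanishes if $\tau_2\ge0$, and it reduces to the residue at $u=u'$ if $\tau_1\le0$. Outside the sector $\tau_2<0<\tau_1$ we therefore have
\begin{equation}\label{K0}
\begin{aligned}
\BK_0(\tau_1,\xi_1;\tau_2,\xi_2)={}&\big(-{\bf 1}_{0\le\tau_2<\tau_1}{\bf 1}_{\xi_1\ge\xi_2}+{\bf 1}_{\tau_2<\tau_1\le0}{\bf 1}_{\xi_2\ge\xi_1}\big)\frac{(\xi_1-\xi_2)^{\tau_1-\tau_2-1}}{(\tau_1-\tau_2-1)!}\\
&+(-1)^{\tau_2}\int_0^\infty A^{(0)}_{\tau_1}(\xi_1+y)A^{(0)}_{-\tau_2}(\xi_2+y)\,dy .
\end{aligned}
\end{equation}
Conjecture 2.4 of \cite{AvM} states that, for $\beta=0$, $\tau_1\le0$ and $\tau_2\ge\rho$, the last limit in Corollary \ref{cor1} equals
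\[
(-1)^{\tau_2-\rho}\int_0^\infty A_{\tau_1-\rho}(\xi_1+y)A_{\rho-\tau_2}(\xi_2+y)\,dy .
\]
Both indices are nonpositive, so $A=A^{(0)}$ here. Thus Corollary \ref{cor1} and \eqref{K0} prove the conjecture.

The transversal cusp-Airy kernel of \cite{AvM} is \eqref{K0} with $A$ in place of $A^{(0)}$. Outside the sector $\tau_2<0<\tau_1$, it agrees with $\BK_0$ when $\tau_1\le3$ and $\tau_2\ge-3$, and there our theorem confirms \cite[Theorem 2.2]{AvM}. On the other levels $A$ has to be replaced by $A^{(0)}$. Inside the sector, Theorem \ref{main} shows that the full kernel converges and does not oscillate.

The cubic term is lost in the proof of Lemma 7.2 of \cite{AvM}. In the notation used there, a remainder $O(u^3/\sqrt r)$ is discarded, and a square is then completed. This moves the saddle to $u\approx-\sqrt r\,v'$, where $v'$ is of order $r^{-1/3}$. So $u$ is of order $r^{1/6}$, and the discarded term is of order one.

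One can see independently of our proof that the cubic term is needed. On level $4$, the transversal kernel would give the density
\[
\BK_0(4,\xi;4,\xi)-\tfrac13\Ai'''(\xi).
\]
As $\xi\to-\infty$, steepest descent through $\pm\I|\xi|^{1/2}$ gives $A_4^{(0)}(\xi)=O(|\xi|^{-9/4})$ and $A^{(0)}_{-4}(\xi)=\Ai^{(4)}(\xi)=O(|\xi|^{7/4})$. By \eqref{K0}, the first term is $O(|\xi|^{1/2})$. The second oscillates with amplitude of order $|\xi|^{5/4}$. So this expression takes negative values, and it cannot be the density of a point process.

\begin{thebibliography}{99}

\bibitem{ACJvM} M. Adler, S. Chhita, K. Johansson and P. van Moerbeke, {\em Tacnode GUE-minor processes and double Aztec diamonds}, Probab. Theory Related Fields 162 (2015), 275--325.

\bibitem{AJvM1} M. Adler, K. Johansson and P. van Moerbeke, {\em Tilings of non-convex polygons, skew-Young tableaux and determinantal processes}, Comm. Math. Phys. 364 (2018), 287--342.

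\bibitem{AJvM2} M. Adler, K. Johansson and P. van Moerbeke, {\em Lozenge tilings of hexagons with cuts and asymptotic fluctuations: a new universality class}, Math. Phys. Anal. Geom. 21 (2018); arXiv:1706.01055.

\bibitem{AJvM3} M. Adler, K. Johansson and P. van Moerbeke, {\em A singular Toeplitz determinant and the discrete tacnode kernel for skew-Aztec rectangles}, arXiv:1912.02511.

\bibitem{AvM18} M. Adler and P. van Moerbeke, {\em Probability distributions related to tilings of non-convex polygons}, J. Math. Phys. 59 (2018), 091418.

\bibitem{AvM} M. Adler and P. van Moerbeke, {\em Transversal cusp-Airy versus cusp-Airy for lozenge tilings}, arXiv:2601.19685.

\bibitem{ADPZ} K. Astala, E. Duse, I. Prause and X. Zhong, {\em Dimer models and conformal structures}, arXiv:2004.02616.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, {\em Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. 33 (2005), 1643--1697.

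\bibitem{BDS} J. Baik, P. Deift and E. Strahov, {\em Products and ratios of characteristic polynomials of random Hermitian matrices}, J. Math. Phys. 44 (2003), 3657--3670.

\bibitem{BW} Z. Bao and D. Wang, {\em Eigenvector distribution in the critical regime of BBP transition}, arXiv:2009.13143.

\bibitem{BP} A. Borodin and S. P\'ech\'e, {\em Airy kernel with two sets of parameters in directed percolation and random matrix theory}, arXiv:0712.1086.

\bibitem{DJM} E. Duse, K. Johansson and A. Metcalfe, {\em The cusp-Airy process}, Electron. J. Probab. 21 (2016); arXiv:1510.02057.

\bibitem{For} P. J. Forrester, {\em Dualities in random matrix theory}, arXiv:2501.07144.

\bibitem{HYZ} J. Huang, F. Yang and L. Zhang, {\em Pearcey universality at cusps of polygonal lozenge tiling}, arXiv:2306.01178.

\bibitem{JN} K. Johansson and E. Nordenstam, {\em Eigenvalues of GUE minors}, Electron. J. Probab. 11 (2006), 1342--1371.

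\bibitem{LS} B. Landon and T. Stojimirovic, {\em Multilevel limits of spiked random matrix corners processes}, arXiv:2608.01531.

\bibitem{OR} A. Okounkov and N. Reshetikhin, {\em The birth of a random matrix}, Mosc. Math. J. 6 (2006), 553--566.

\bibitem{ST} E. B. Saff and V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Sz} G. Szeg\H o, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
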